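# A one-step diagonal proof that $X^{2^{d(X)}}$ is not D-separable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bella, Matveev and Spadaro proved by transfinite recursion that $X^{2^{d(X)}}$ is not D-separable for any Tychonoff space $X$ with more than one point. We give a short, self-contained proof in which the witnessing dense sets are defined by a single formula. The proof works for all $T_1$ spaces, and it rules out nowhere dense selections as well as discrete ones.

## 1. Known results and what is new

A space is **D-separable** if, for every sequence $(D_n)_{n\in\omega}$ of dense subsets, there are discrete sets $F_n\subseteq D_n$ whose union is dense. Replacing "discrete" by "nowhere dense" defines **NWD-separability**. As usual, the density $d(X)$ is taken to be at least $\omega$.

The paper [1] contains several independent results. I take its main theorem to be the theorem on powers announced in its abstract, together with the two companion statements below.

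**Theorem A** (Bella, Matveev and Spadaro [1, §4.3]). *Let $X$ be a Tychonoff space with $|X|>1$.*

1. *$X^{2^{d(X)}}$ is not D-separable.*
2. *For every cardinal $\mu$ there is $\kappa\ge\mu$ such that $X^\kappa$ is not D-separable.*
3. *The Cantor cube $2^{\mathfrak c}$ has a countable dense subspace that is not D-separable.*

The proof in [1] modifies a dense set one coordinate at a time, in a recursion of length $2^{d(X)}$. It is the simplest proof of the full theorem that I know.

D. Soukup, L. Soukup and Spadaro [2] later studied NWD-separability. As I recall, they strengthen (3) to a countable example that is not NWD-separable, using the $\mathcal D$-forced spaces of Juhász, Soukup and Szentmiklóssy [3]. Those spaces themselves require a substantial transfinite construction. My account of [2] and [3] is from memory, as I could not search the literature. Neither is used below.

We prove the following statement, which contains all of Theorem A.

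**Theorem B.** *Let $X$ be a $T_1$ space with $|X|>1$, and let $p\in X$. Let $\lambda\ge d(X)$ be an infinite cardinal, and put $\kappa=2^\lambda$. There are dense sets $D_n\subseteq X^\kappa$ $(n\in\omega)$, each of size at most $\lambda$, with the following property. Whenever the sets $F_n\subseteq D_n$ are nowhere dense in $X^\kappa$, there is $\alpha<\kappa$ such that*
$$x(\alpha)=p\quad\text{for all }x\in\bigcup_{n\in\omega}F_n .$$

The contribution is the proof. The idea of assigning a coordinate to each possible selection, and overwriting that coordinate with a constant, comes from [1]. The new observation is that, if one uses nowhere dense sets, the selections can all be listed in advance and the coordinates can all be overwritten at once.

## 2. Two textbook facts

Let $X,\lambda,\kappa$ be as in Theorem B. A **box** is a nonempty set of the form
$$\{x\in X^\kappa : x(\alpha)\in U_\alpha\text{ for all }\alpha\in s\},$$
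where each $U_\alpha$ is open in $X$ and $s\subseteq\kappa$ is finite. We call $s$ a support of the box.

"Nowhere dense" refers to $X^\kappa$ unless stated otherwise. A set is nowhere dense exactly when every nonempty open set contains a box missing it. A finite union of nowhere dense sets is nowhere dense.

The following standard facts also underlie the argument in [1]. Their proofs are included for completeness.

**Fact 1** (Hewitt–Marczewski–Pondiczery). *$X^\kappa$ has a dense subset of size at most $\lambda$.*

*Proof.* Let $E\subseteq X$ be dense with $|E|\le\lambda$, and index the coordinates by the subsets $a$ of $\lambda$. Consider the points $a\mapsto g(a\cap t)$, where $t\subseteq\lambda$ is finite and $g:\mathcal P(t)\to E$. There are at most $\lambda$ of them. They meet every box, because finitely many distinct subsets of $\lambda$ have distinct traces on some finite $t$. ∎

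**Fact 2.** *Every discrete set $F\subseteq X^\kappa$ is nowhere dense.*

*Proof.* If an open set $U$ contains a point $x\in F$, choose an open $V\subseteq U$ with $V\cap F=\{x\}$. Since $X^\kappa$ is $T_1$ and has no isolated points, $V\setminus\{x\}$ is a nonempty open subset of $U$ missing $F$. ∎

## 3. The proof

**Proof of Theorem B.** Fix a dense set $Y\subseteq X^\kappa$ with $|Y|\le\lambda$. There are at most $(2^\lambda)^\omega=\kappa$ sequences of nowhere dense sets contained in $Y$. List them all, allowing repetitions, as $(N^\alpha_n)_{n\in\omega}$ for $\alpha<\kappa$. Define $h_n:Y\to X^\kappa$ by
$$
h_n(y)(\alpha)=
\begin{cases}
p & \text{if } y\in N_n^\alpha,\\
y(\alpha) & \text{otherwise,}
\end{cases}
$$
and put $D_n=h_n[Y]$. Clearly $|D_n|\le\lambda$. For each $n$,

$$\text{every box $B$ contains a box $B'$ such that } h_n[Y\cap B']\subseteq B. \tag{$*$}$$

Indeed, let $s$ be a support of $B$, and choose a box $B'\subseteq B$ missing the nowhere dense set $\bigcup_{\alpha\in s}N_n^\alpha$. If $y\in Y\cap B'$, then $h_n(y)$ agrees with $y$ on $s$, so $h_n(y)\in B$.

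Since $Y\cap B'\neq\varnothing$, it follows from $(*)$ that $D_n$ meets every box. So $D_n$ is dense.

Now let $F_n\subseteq D_n$ be nowhere dense for each $n$. Every nonempty open set contains a box $B$ missing $F_n$, and the box $B'\subseteq B$ given by $(*)$ then misses $h_n^{-1}[F_n]$. Thus each $h_n^{-1}[F_n]$ is nowhere dense, and the sequence of these sets is on our list. That is, there is $\alpha<\kappa$ such that
$$h_n^{-1}[F_n]=N_n^\alpha\quad\text{for all } n.$$
Every $x\in F_n$ therefore equals $h_n(y)$ for some $y\in N^\alpha_n$, and so $x(\alpha)=p$. ∎

**Proof of Theorem A.** Take the sets $D_n$ from Theorem B, and let $Z$ be any subspace with $\bigcup_nD_n\subseteq Z\subseteq X^\kappa$. Each $D_n$ is dense in $Z$.

Suppose that the sets $F_n\subseteq D_n$ are discrete. By Fact 2 and Theorem B, their union misses a nonempty open set of the form $\{x:x(\alpha)\ne p\}$. This open set meets the dense set $Z$, so the union is not dense in $Z$. Hence $Z$ is not D-separable.

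For (1), take $\lambda=d(X)$ and $Z=X^\kappa$. For (2), take $\lambda=\max\{d(X),\mu\}$ and $Z=X^\kappa$. For (3), take $X=\{0,1\}$, $\lambda=\omega$ and $Z=\bigcup_nD_n$. ∎

A set that is nowhere dense in $Z$ is also nowhere dense in $X^\kappa$. The same argument therefore shows that none of these spaces is NWD-separable.

## 4. Comparison with the earlier proof

Overwriting coordinates changes which sets are discrete. The proof in [1] deals with this by testing each candidate selection against the coordinates constructed so far. That approach requires:

- pairwise disjoint dense sets such that any two points of their union differ in $2^\lambda$ coordinates;
- a partition of the coordinates into $2^\lambda$ large pieces, compatible with those differences;
- a reflection lemma, based on $\operatorname{cf}(2^\lambda)>\lambda$, showing that discreteness and injectivity are witnessed on an initial segment of the coordinates;
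- a recursion of length $2^\lambda$ with a coherence condition;
- a check that the resulting modification is injective.

None of these steps occurs in the proof above. The sets $D_n$ may overlap, the maps $h_n$ need not be injective, and the order of the coordinates plays no role. The single observation $(*)$ shows both that the modified sets are dense and that the list made before the modification already covers every selection available after it.
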